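\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sig}{\sigma}
\newcommand{\out}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\newtheorem{lem}{Lemma}
\newtheorem{T}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title[Braid Group Representations]{Representations of the Braid Group on $n$ Strings of Dimension at Most $n(n-1)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study irreducible complex representations of the braid group $B_n$, with standard generators $\sig_1,\dots,\sig_{n-1}$. Formanek \cite{For} found all those of dimension less than $n$. Sysoeva \cite{S1} found those of dimension $n$ for $n\ge 9$, and the remaining values of $n$ were completed in \cite{FLSV}.

Much less is known above dimension $n$. Sysoeva conjectured that, for fixed $k\ge1$ and large $n$, there is no irreducible representation of dimension $n+k$ (see \cite[\S3]{LR}). She proved this for $k=1$ and $n\ge10$ in \cite{S2}, where the classification between dimensions $n$ and $n(n-1)/2$ is stated as an open problem. For \emph{unitary} representations and large $n$, Larsen and Rowell \cite{LR} found gaps among the dimensions linear in $n$, the first running from $n+1$ to $2n-9$.

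In this paper we determine the exact length of the gap above $n$ for every $n\ge9$. For $n\ge15$ we also describe all irreducible representations of dimension at most $n(n-1)/2$. By a \emph{twist} of a representation we mean its tensor product with a one-dimensional representation.

\begin{defi}
Let $t\in\C^*$. {\bf The standard representation} $\tau_n(t)$ of \cite{TYM} has basis $v_1,\dots,v_n$, with
$$\sig_iv_i=v_{i+1},\qquad \sig_iv_{i+1}=tv_i.$$
{\bf The reduced Burau representation} $\beta_n(t)$ has basis $v_1,\dots,v_{n-1}$, with
$$\sig_iv_{i-1}=v_{i-1}+v_i,\qquad \sig_iv_i=-tv_i,\qquad \sig_iv_{i+1}=v_{i+1}+tv_i.$$
In both cases $\sig_i$ fixes the other basis vectors.
\end{defi}

The composition factors of these representations have dimension $1$, $n-2$, $n-1$ or $n$ \cite{For,S1}. Put
$$f(n)=\frac{n^2-5n+2}{2},\qquad m(n)=\min\left\{f(n),\,2^{\lfloor (n-1)/2\rfloor}\right\}.$$
Thus $m(n)=8,8,16,16,32,32,53,64$ for $n=7,\dots,14$, and $m(n)=f(n)$ for $n\ge13$.

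\begin{T}\label{T:gap}
Let $n\ge7$. Every irreducible complex representation of $B_n$ of dimension less than $m(n)$ is a twist of a composition factor of some $\beta_n(t)$ or $\tau_n(t)$. There is an irreducible representation of dimension $m(n)$ which is not of this form.

In particular, for $n\ge9$ the least dimension greater than $n$ of an irreducible representation of $B_n$ is exactly $m(n)$.
\end{T}

This proves Sysoeva's conjecture and contains the main theorems of \cite{S1} and \cite{S2}. To continue past the gap we need the representation of Lawrence \cite{Law}, in the form given in \cite[\S3]{Kra}.

\begin{defi}\label{D:LK}
Let $q,t\in\C^*$. {\bf The Lawrence--Krammer representation} $\lambda_n(q,t)$ has basis $x_{ij}$, $1\le i<j\le n$. For $i<k$ and $j>k+1$,
\begin{align*}
\sig_kx_{k,k+1}&=tq^2x_{k,k+1},\\
\sig_kx_{ik}&=(1-q)x_{ik}+qx_{i,k+1},\\
\sig_kx_{i,k+1}&=x_{ik}+tq^{k-i+1}(q-1)x_{k,k+1},\\
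\sig_kx_{kj}&=tq(q-1)x_{k,k+1}+qx_{k+1,j},\\
\sig_kx_{k+1,j}&=x_{kj}+(1-q)x_{k+1,j},\\
\sig_kx_{ij}&=x_{ij}+tq^{k-i}(q-1)^2x_{k,k+1},
\end{align*}
and $\sig_k$ fixes the other basis vectors.
\end{defi}

Let $B_{2,n-2}$ be the preimage in $B_n$ of the subgroup $S_2\times S_{n-2}$ of the symmetric group $S_n$.

\begin{T}\label{T:class}
Let $n\ge15$, and let $V$ be an irreducible complex representation of $B_n$ with $n<\dim V\le n(n-1)/2$. Then $V$ is a twist of a composition factor of some $\lambda_n(q,t)$, or $V$ is induced from a one-dimensional representation of $B_{2,n-2}$. This statement is false for $n=14$.
\end{T}

For generic parameters $\lambda_n(q,t)$ is faithful \cite{Big2,Kra}. Theorem \ref{T:gap} shows that its dimension is asymptotically optimal.

\begin{cor}\label{C:faith}
For $n\ge13$, the least dimension of a faithful complex representation of $B_n$ lies between $(n^2-5n+2)/2$ and $(n^2-n)/2$.
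\end{cor}

For mapping class groups, a lower bound quadratic in the genus was obtained recently by Brevidelli \cite{Bre}.

In our proofs the following notion plays the part that the corank plays in \cite{For,S1,S2}.

\begin{defi}
An irreducible representation of $B_n$, $n\ge5$, is {\bf elementary} if $(\sig_1-y)(\sig_3-y)$ acts as zero for some $y\in\C^*$.
\end{defi}

Larsen and Rowell \cite[Lemma 3.2]{LR} observed that the dimension of the space fixed by $s$ consecutive generators is a convex function of $s$. Our main point is that, in a non-elementary representation, it is \emph{strictly} convex from $s=1$ until it vanishes. A few vectors fixed by $B_{n-4}$ then force quadratic dimension. We find such vectors by restricting to $B_{n-2}$, extending an argument of Formanek used in \cite{S1}. James \cite{Jam} used a two-step induction of this kind to obtain quadratic bounds for modular representations of $S_n$. The operators $K_i$ below, and the study of intersections of the images of the $\sig_i-1$, come from Sysoeva's friendship graphs \cite{S1,S2}.

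For Theorem \ref{T:class} we show that, unless $V$ is induced, $(\sig_1-1)(\sig_3-1)$ has rank one after a twist. A computation with arcs then shows that $V$ is determined by two scalars.

\section{Proof of Theorem \ref{T:gap}}

All modules are finite-dimensional over $\C$, and a braid and its action are denoted by the same letter. Put $\theta=\sig_1\cdots\sig_{n-1}$ and $\sig_0=\theta\sig_{n-1}\theta^{-1}$. Then $\theta\sig_i\theta^{-1}=\sig_{i+1}$ for all $i\in\Z/n$, and $\theta^n$ generates the center. Indices $i,j\in\Z/n$ are \emph{distant} if $i-j\ne0,\pm1$; in that case $\sig_i$ and $\sig_j$ commute. Two sets of indices are distant if each element of one is distant from each element of the other.

We use two standard facts. The first is immediate from the braid relation, and the second is the change of coordinates principle in the punctured disc.

\begin{itemize}
\item[(B)] If $\sig_i$ and $\sig_{i+1}$ preserve a subspace and commute on it, then they agree on it.
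\item[(C)] Let $I_1,\dots,I_r$ and $J_1,\dots,J_r$ be two families of pairwise distant proper intervals in $\Z/n$, with $|I_k|=|J_k|$. Then a single braid conjugates, for every $k$, the generators indexed by $I_k$ to those indexed by $J_k$. For each $k$ we may choose whether their order is kept or reversed.
\end{itemize}

Write $A_i=\sig_i-1$. The braid relation says that the two expressions
\begin{equation}\label{E:K}
K_i=A_{i-1}A_iA_{i-1}+A_{i-1}\sig_{i-1}=A_iA_{i-1}A_i+A_i\sig_i
\end{equation}
are equal. Thus $K_i$ is divisible on either side by $A_{i-1}$ and by $A_i$.

\begin{lem}\label{L:elem}
For $n\ge5$, the elementary representations are exactly the twists of the composition factors of the $\beta_n(t)$ and $\tau_n(t)$.
\end{lem}

\begin{proof}
We have $A_1A_3=0$ in $\beta_n(t)$ and in $\tau_n(t)$. Conversely, let $V$ be elementary, and twist it so that $y=1$. By (C), $A_iA_j=0$ for all distant $i,j$. Put $Y_i=A_{i-1}V\cap A_iV$. Then $\theta Y_i=Y_{i+1}$, and $\sig_j$ fixes $Y_i$ pointwise for $j\ne i-1,i$.

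Suppose that $Y_1\ne0$. For $v\in Y_i$ we have $\sig_iv=\sig_i\sig_{i+1}v\in Y_{i+1}$, because $\sig_i\sig_{i+1}$ conjugates $\sig_i$ to $\sig_{i+1}$. In the same way $\sig_iY_{i+1}\subset Y_i$. Choose $0\ne v_1\in Y_1$ with $\sig_1^2v_1=tv_1$, and put $v_{i+1}=\sig_iv_i=\sig_i\sig_{i+1}v_i$. The same conjugation gives $\sig_i^2v_i=tv_i$ by induction. Hence $V$ is a quotient of $\tau_n(t)$.

Suppose that $Y_1=0$, so that all $K_i$ vanish. If $A_1=0$, then $V$ is trivial and occurs in $\tau_n(1)$. Otherwise choose $0\neq v_1\in A_1V$ with $\sig_1v_1=-tv_1$, and put $v_{i+1}=A_{i+1}v_i$. By \eqref{E:K} and induction,
$$A_iv_{i+1}=-\sig_iv_i=tv_i,\qquad \sig_{i+1}v_{i+1}=-A_{i+1}A_iv_{i+1}=-tv_{i+1}.$$
Hence $V$ is a quotient of $\beta_n(t)$.
\end{proof}

\begin{lem}\label{L:crit}
Let $V$ be irreducible, and let $E_i$, $i\in\Z/n$, be subspaces, not all zero. Suppose that $A_jE_i\subset E_j$ for all $i,j$, and that $A_jE_i=0$ for distant $i,j$. Then $A_1A_3=0$.
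\end{lem}

\begin{proof}
The sum of the $E_i$ is a nonzero submodule, so it is $V$. Therefore $A_1V\subset E_1$, and $A_3$ kills $E_1$.
\end{proof}

Let $V$ be irreducible of dimension greater than one. Let $F[i,j]$ be the space of vectors fixed by $\sig_i,\sig_{i+1},\dots,\sig_j$, with $F[i,i-1]=V$ for the empty list. For $0\le s\le n-1$, the dimension $d_s$ of the space fixed by $s$ consecutive generators depends only on $s$. Put
$$N_s=A_1F[2,s+1],\qquad \nu_s=\dim N_s\qquad(0\le s\le n-2).$$
Then $N_0\supset N_1\supset\cdots$. The kernel of $A_1$ on $F[2,s+1]$ is $F[1,s+1]$, so $\nu_s=d_s-d_{s+1}$. Since $d_{n-1}=0$,
\begin{equation}\label{E:sum}
d_s=\nu_s+\dots+\nu_{n-2},\qquad \dim V=\nu_0+\dots+\nu_{n-2}.
\end{equation}

\begin{T}\label{T:convex}
Let $n\ge5$, and let $V$ be irreducible and not elementary. If $1\le s\le n-3$ and $\nu_s\ne0$, then $\nu_s>\nu_{s+1}$.
\end{T}

\begin{proof}
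Suppose that $N_s=N_{s+1}\ne0$. The generators $\sig_{s+3},\dots,\sig_{n-1}$ commute with $\sig_1,\dots,\sig_{s+1}$, so they preserve $N_s$. The generators $\sig_3,\dots,\sig_{s+2}$ fix $N_{s+1}$ pointwise. Thus $N_s$ is a module for
$$H=\langle\sig_3,\dots,\sig_{n-1}\rangle\cong B_{n-2}$$
on which $\sig_3$ acts trivially. The generators of $H$ are conjugate in $H$, so $H$ fixes $N_s$ pointwise.

Let $E_i$ be the space fixed by all $\sig_j$ with $j$ distant from $i$. Then $\theta E_i=E_{i+1}$, and we have shown that $0\ne N_s\subset E_1$. As $E_0=F[2,n-2]$,
$$A_1E_0=N_{n-3}\subset N_s\subset E_1.$$
In particular $A_1A_{n-1}E_0=A_{n-1}A_1E_0=0$. So $A_{n-1}E_0$ is fixed by $\sig_1$. It is also fixed by $\sig_2,\dots,\sig_{n-3}$, which commute with $A_{n-1}$. Hence $A_{n-1}E_0\subset E_{n-1}$. Clearly $A_0E_0\subset E_0$, and $A_jE_0=0$ for all other $j$. Applying powers of $\theta$, we obtain the hypotheses of Lemma \ref{L:crit}. So $V$ is elementary, a contradiction.
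\end{proof}

\begin{lem}\label{L:bound}
Let $n\ge7$, and let $V$ be irreducible and not elementary. Suppose that $V$ has an elementary $H$-submodule $W$. Then, after a twist,
\begin{equation}\label{E:nu}
\nu_s\ge n-3-s\qquad(1\le s\le n-5).
\end{equation}
Moreover $\dim V\ge f(n)$.
\end{lem}

\begin{proof}
Twist $V$ so that $A_3A_5=0$ on $W$. We claim that $d_{n-5}\ge2$. If $\dim W=1$, then $H$ fixes $W$, so $d_{n-3}\ge1$. Since the $\nu_s$ do not increase, \eqref{E:sum} gives $d_{n-5}\ge3$.

Let $\dim W>1$. By (C) applied in $H$, we have $0\ne A_3W\subset F[5,n-1]$. If the claim fails, then $A_3W=F[5,n-1]=\C v$ for some $v$. The line $\C v$ is preserved by $\sig_2$, by $\sig_3$, and by $\sig_5,\dots,\sig_{n-1}$. Since $W$ is irreducible, it is not preserved by $\sig_4$. As $A_4W$ is also a line,
$$\Pi=A_3W+A_4W=\C v+\C\sig_4v.$$
This plane is preserved by $\sig_3$ and $\sig_4$. The generator $\sig_2$ commutes with $\sig_4$ and has $v$ as an eigenvector, so it is a scalar on $\Pi$. By (B), first $\sig_3$ and then $\sig_4$ are scalars on $\Pi$. This contradiction proves the claim.

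It follows that $\nu_{n-5}\ge2$. Indeed, if $\nu_{n-4}=0$ then $\nu_{n-5}=d_{n-5}$, and otherwise Theorem \ref{T:convex} applies. The same theorem now gives \eqref{E:nu}. Finally $\nu_0\ge\nu_1\ge n-4$, so
$$\dim V\ge(n-4)+\bigl(2+3+\dots+(n-4)\bigr)=f(n).\qedhere$$
\end{proof}

Let $g(n)$ be the least dimension of a non-elementary irreducible representation of $B_n$.

\begin{lem}\label{L:double}
{\rm(a)} $g(n)\ge4$ for $n\ge5$.

{\rm(b)} If $n\ge7$ and $V$ is irreducible with $1<\dim V<2g(n-2)$, then $V$ has an elementary $H$-submodule.
\end{lem}

\begin{proof}
(a) Let $V$ be irreducible of dimension $2$ or $3$. The operators $\sig_3,\sig_4$ do not commute, since otherwise all generators would agree by (B) and (C). So the centralizer of the operator $\sig_1$ is not commutative, and $\sig_1$ has an eigenspace of dimension at least two. It is not a scalar, so after a twist $\rank A_1=1$. Then $A_3A_1=cA_1$ for some $c$, and by (C), $A_jA_i=cA_i$ for all distant $i,j$. If $c\ne0$, then $A_3=A_1=A_4$, which is impossible. Hence $V$ is elementary.

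(b) Let $y$ be an eigenvalue of $\sig_1$. The kernel and the image of $\sig_1-y$ are nonzero $H$-modules whose dimensions add up to $\dim V$. One of them has dimension less than $g(n-2)$, and any irreducible submodule of it is elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gap}]
Lemmas \ref{L:bound} and \ref{L:double} give
$$g(n)\ge\min\{f(n),\,2g(n-2)\}\qquad(n\ge7).$$
Starting from $g(5),g(6)\ge4$, we get the lower bounds $8,8,16,16,32,32,53,64$ for $n=7,\dots,14$. Also
\begin{equation}\label{E:15}
2f(n-2)=n^2-9n+16>\frac{n(n-1)}2>f(n)\qquad(n\ge15).
\end{equation}
By induction $g(n)\ge m(n)$ for all $n\ge7$. With Lemma \ref{L:elem}, this proves the first assertion. Two known families show that the bound is attained.

The first goes back to Jones \cite{Jon}. Let $\gamma_1,\dots,\gamma_n$ be anticommuting generators of the complex Clifford algebra, with $\gamma_i^2=1$. The elements $\sig_i=1+\gamma_i\gamma_{i+1}$ are invertible, satisfy the braid relations, and generate the even subalgebra. A simple module for that subalgebra is therefore an irreducible $B_n$-module of dimension $2^{\lfloor(n-1)/2\rfloor}$. For $k=1,3,5$, conjugation by $\gamma_k\gamma_7$ changes the sign of $\gamma_k\gamma_{k+1}$ and fixes the other two such products. So all eight triples with entries $1\pm\sqrt{-1}$ occur as joint eigenvalues of $\sig_1,\sig_3,\sig_5$. Hence
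\begin{equation}\label{E:cliff}
(\sig_1-y)(\sig_3-y)(\sig_5-y)\ne0\quad\text{for every }y,
\end{equation}
and the module is not elementary. This settles $7\le n\le12$.

For $n\ge13$, put $\ell=n-2$ and $\zeta=e^{\pi\sqrt{-1}/\ell}$. The Temperley--Lieb algebra with generators $e_1,\dots,e_{n-1}$ and loop value $\zeta+\zeta^{-1}$ is a quotient of $\C B_n$ by $\sig_i\mapsto1-\zeta e_i$. Its standard module $V_{n,p}$ has dimension $\binom np-\binom n{p-1}$ and a simple head $L_{n,p}$. We use the following result \cite[\S7]{RSA}. Suppose that $\ell\nmid n-2p+1$, and let $n-2p'+1$ be the reflection of $n-2p+1$ in the next larger multiple of $\ell$. Then the radical of $V_{n,p}$ is $L_{n,p'}$ if $p'\ge0$, and is zero otherwise. Here $p=2$ gives $p'=1$, while $p=1$ gives $p'<0$. Thus
$$\dim L_{n,2}=\frac{n(n-3)}2-(n-1)=f(n).$$
As $f(n)>n$, this module is not elementary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:faith}]
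Only the lower bound needs proof. Let $R$ be the kernel of the Burau representation over $\Z[t^{\pm1}]$. It is nontrivial for $n\ge5$ \cite{Big1}. Setting $t=1$ shows that $R$ lies in the pure braid group $P_n$, which acts diagonally in $\tau_n(t)$. So $[R,R]$ acts trivially on every elementary module. If $B_n$ had a faithful representation of dimension less than $f(n)$, then $[R,R]$ would act in it by unitriangular matrices, and $R$ would be solvable.

The kernel $\Phi$ of the map $P_n\to P_{n-1}$ forgetting a string is a nonabelian free group. Its solvable normal subgroup $R\cap\Phi$ would be trivial, so $R$ would centralize $\Phi$. The centralizer of $\Phi$ in $P_n$ is $\langle\theta^n\rangle$. But $\theta^n$ acts in the Burau representation as $t^n$, so $R=1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:class}}

Throughout this section $n\ge15$, and $V$ is irreducible with $n<\dim V\le n(n-1)/2$. In particular $V$ is not elementary. By \eqref{E:15} and Lemmas \ref{L:bound} and \ref{L:double}, we may twist $V$ so that \eqref{E:nu} holds. The conclusion of the theorem is not affected by this twist.

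We view $B_n$ as the mapping class group of a disc whose punctures $p_i$, $i\in\Z/n$, are the consecutive vertices of a convex polygon. An \emph{arc} is an embedded path joining two different punctures and avoiding the others, taken up to isotopy. Disjoint arcs have no common endpoint. Let $[i,j]$ be the straight \emph{chord} from $p_i$ to $p_j$. Let $\out{i,j}$ be the arc from $p_i$ to $p_j$ that runs outside the polygon past $p_{i+1},\dots,p_{j-1}$. The generator $\sig_i$ is the half twist about $[i,i+1]$. It moves $p_{i+1}$ to $p_i$ inside the polygon, and $p_i$ to $p_{i+1}$ outside it. The principle (C) applies equally to disjoint chains of arbitrary arcs.

\begin{lem}\label{L:three}
$A_1A_3A_5=0$.
\end{lem}

\begin{proof}
By \eqref{E:sum} and \eqref{E:nu},
$$\dim A_1V=\nu_0\le\frac{n(n-1)}2-f(n)+(n-4)=3n-5<f(n-2).$$
By Theorem \ref{T:gap}, all composition factors of the $H$-module $A_1V$ are elementary.

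Let $G$ and $G'$ be the commutator subgroups of $\langle\sig_3,\dots,\sig_6\rangle$ and $\langle\sig_8,\dots,\sig_{11}\rangle$. They commute with each other. The commutator subgroup of $B_5$ is perfect \cite{GL}, so their augmentation ideals satisfy $I^2=I$ and $I'^2=I'$. For any $y\in\C^*$, the ideal $I$ lies in the ideal of $\C\langle\sig_3,\dots,\sig_6\rangle$ generated by the $\sig_i-y$, and likewise for $I'$. Hence $II'$ kills every elementary $H$-module. Some power of $II'$ therefore kills $A_1V$, and every such power equals $II'$.

Put $D_i=\sig_i-\sig_{i+1}$. Since $\sig_3\sig_4^{-1}\in G$ and $\sig_8\sig_9^{-1}\in G'$, we get $A_1D_3D_8=0$. By (C), $A_aD_bD_i=0$ whenever $\{a\}$, $\{b,b+1\}$, $\{i,i+1\}$ are pairwise distant. Consequently the operator
$$R_i=A_aA_bD_i$$
is the same for all distant $a,b$ in the interval $J_i=\{i+3,\dots,i+n-2\}$, since we may move one index at a time.

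We show that $\bigcap_i\ker R_i$ is a submodule. If $j\in J_i$, then $\sig_j$ commutes with $R_i$, as one sees by taking $a=j$. If $i-1\le j\le i+2$, write $\sig_j=\sig_{i+3}+D_j+\dots+D_{i+2}$ and take $a=i+5$, $b=i+7$. This gives
$$R_i\sig_j=\sig_{i+3}R_i+D_i(R_j+\dots+R_{i+2}),$$
as required. Each $J_i$ meets $\{5,\dots,n-1\}$, so this submodule contains $F[5,n-1]$, which is nonzero by \eqref{E:nu}. Hence all $R_i$ vanish.

Raising the indices $a+4$, $a+2$, $a$ by one in turn, we now see that $A_aA_{a+2}A_{a+4}$ is independent of $a$. It thus commutes with every $\sig_a$, and is a scalar. As $A_5$ is singular, the scalar is zero.
\end{proof}

\begin{lem}\label{L:rank}
$\rank(A_1A_2A_4A_5)\le1$.
\end{lem}

\begin{proof}
Call this rank $r$, and let $1\le s\le n-5$. By Lemma \ref{L:three} and (C), $A_0A_{s+3}V\subset F[2,s+1]$. So $A_1A_0A_{s+3}V\subset N_s$. Since $A_{s+2}$ kills $N_{s+1}$,
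$$\nu_s-\nu_{s+1}\ge\dim A_{s+2}N_s\ge\rank(A_1A_0A_{s+2}A_{s+3})=r,$$
the last equality by (C). Thus $\nu_s\ge r(n-4-s)$, and $\dim V\ge r(n-4)(n-5)/2$. For $n\ge15$ we have $(n-4)(n-5)>n(n-1)/2$, so $r\le1$.
\end{proof}

Let $j$ be distant from $i-1,i,i+1$. On $A_jV$ we have $A_{i-1}A_{i+1}=0$. By \eqref{E:K}, the identities
\begin{equation}\label{E:kill}
A_{i+1}K_i=K_iA_{i+1}=0,\qquad A_{i-1}K_{i+1}=K_{i+1}A_{i-1}=0
\end{equation}
hold on $A_jV$. Now $\sig_{i-1}\sig_i\sig_{i+1}$ conjugates $K_i$ to $K_{i+1}$, and $\sig_{i+1}\sig_i\sig_{i-1}$ conjugates $K_{i+1}$ to $K_i$. By \eqref{E:kill} the outer factors may be dropped, so
\begin{equation}\label{E:shift}
\sig_iK_i=K_{i+1}\sig_i,\qquad \sig_iK_{i+1}=K_i\sig_i\qquad\text{on }A_jV.
\end{equation}
The two cases of Theorem \ref{T:class} are separated by the operator $K_2K_8$.

\begin{lem}\label{L:ind}
If $K_2K_8\ne0$, then $V$ is induced from a one-dimensional representation of $B_{2,n-2}$.
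\end{lem}

\begin{proof}
The space $Y=K_2K_8V$ lies in $A_aA_bV$ for all $a\in\{1,2\}$ and $b\in\{7,8\}$. By Lemma \ref{L:three} it is fixed pointwise by the $\sig_k$ with $k\ne1,2,7,8$. It is also fixed by the half twist about $[1,4]$, which is disjoint from $[2,3]$ and $[7,8]$. Since $\sig_3[1,4]=[1,3]$, these elements generate the braid group $\Gamma\cong B_{n-2}$ of the convex polygon with vertices $p_k$, $k\ne2,8$.

By \eqref{E:shift}, the commuting operators $\sig_2^2$ and $\sig_8^2$ preserve $Y$. Let $w\in Y$ be a common eigenvector. The group $P_n$ is generated by the squares of the half twists about chords, and $\theta^n$ is a product in which each of these squares occurs once. Each square, except the one for $[2,8]$, lies in $\Gamma$ or is conjugate under $\Gamma$ to $\sig_2^2$ or $\sig_8^2$. Since $\theta^n$ is a scalar, $w$ is an eigenvector for all of $P_n$.

Let $W$ be the $P_n$-eigenspace containing $w$, and let $\Sigma\subset S_n$ be the stabilizer of its character. By Clifford's theorem, $W$ is irreducible under the preimage of $\Sigma$, and $V$ is induced from it. The group $\Sigma$ contains the image $S_{n-2}$ of $\Gamma$ and has index at most $n(n-1)/2$. So it is conjugate to $S_2\times S_{n-2}$, $S_{n-1}$ or $S_n$.

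In the first case $\dim W=1$, and we are done. In the second case $W$ is irreducible under a conjugate of $B_{n-1}$, and $\dim W\le(n-1)/2<n-3$. Theorem \ref{T:gap} gives $\dim W=1$, so $\dim V=n$, which is excluded. In the third case $P_n$ acts by scalars. Since $\sig_3w=w$, all $\sig_i^2$ then act as $1$. As $w\in A_2V$, we get $\sig_2w=-w$, contradicting (B).
\end{proof}

\begin{lem}\label{L:noK}
If $K_2K_8=0$, then $K_iA_j=0$ whenever $j$ is distant from $i-1$ and $i$. Moreover $\rank(A_1A_3)=1$.
\end{lem}

\begin{proof}
The operator $Q=A_2A_3A_8A_9$ has rank at most one by Lemma \ref{L:rank}. We claim that $QK_4=0$ or $K_2Q=0$. Indeed, if $QK_4\ne0$, then $Q$ and $QK_4$ have the same image. Since $K_4K_8=0$ by (C), we have $K_8QK_4=0$, and hence $K_8Q=0$. Exchanging $\sig_1,\sig_2,\sig_3$ with $\sig_7,\sig_8,\sig_9$ by (C) gives $K_2Q=0$.

By \eqref{E:kill} and \eqref{E:shift},
$$QK_4=A_2K_3A_8A_9\,\sig_3,\qquad K_2Q=\sig_2\,K_3A_3A_8A_9.$$
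So $A_2K_3A_8A_9=0$ or $K_3A_3A_8A_9=0$. Multiply on the right by $A_8$, and use $A_8A_9A_8=K_9-A_8\sig_8$ and $K_3K_9=0$. We obtain
$$A_2K_3A_8=0\qquad\text{or}\qquad K_3A_3A_8=0.$$

Assume the first. By (C), $A_{i-1}K_iA_j=A_iK_iA_j=0$ whenever $\{i-1,i\}$ is distant from $j$. For such $i$ put $E_j=K_iA_jV$. This space does not depend on $i$, because \eqref{E:shift} gives
$$K_{i+1}A_jV=K_{i+1}\sig_iA_jV=\sig_iK_iA_jV=K_iA_jV.$$
If $k$ is distant from $j$, we can choose $i$ with $k\in\{i-1,i\}$, so $A_kE_j=0$. If $k\in\{j-1,j,j+1\}$, the choice $i=j+4$ gives $A_kE_j=K_iA_kA_jV\subset E_k$. Since $A_1A_3\ne0$, Lemma \ref{L:crit} shows that all $E_j$ vanish. Thus $K_3A_8=0$.

This last paragraph used only irreducibility, $A_1A_3A_5=0$ and $A_1A_3\ne0$. These properties pass to the representation obtained by transposing the matrices of $\sig_1,\dots,\sig_{n-1}$. In that representation the second alternative becomes $A_3K_3A_8=0$, which is equivalent to the first by (C). So $K_3A_8=0$ in both cases, and (C) gives the first assertion.

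It follows that
$$(A_1A_2A_4A_5)A_1A_4=(K_2-A_1\sig_1)(K_5-A_4\sig_4)=A_1A_4\sig_1\sig_4.$$
By Lemma \ref{L:rank}, $\rank(A_1A_3)=\rank(A_1A_4)\le1$. The rank is not zero, since $V$ is not elementary.
\end{proof}

Put $\omega=\sig_2\sig_1\sig_3\sig_2$. Conjugation by $\omega$ exchanges $\sig_1$ and $\sig_3$.

\begin{defi}
Let $q,t\in\C^*$. A nonzero vector $v$ in a $B_n$-module is a {\bf $(q,t)$-vector} if
\begin{gather*}
\sig_1v=\sig_3v=-qv,\qquad \omega v=tq^2v,\\
\sig_4v=v+\sig_3\sig_4v,\qquad \sig_kv=v\quad(5\le k\le n-1).
\end{gather*}
\end{defi}

\begin{lem}\label{L:vec}
{\rm(a)} If $K_2K_8=0$, then $V$ contains a $(q,t)$-vector for some $q,t$.

{\rm(b)} For all $q,t\in\C^*$, the module $\lambda_n(q,t)$ contains a $(q,t)$-vector, and $A_1A_3A_5=0$ on it.

{\rm(c)} An elementary module contains no $(q,t)$-vector.
\end{lem}

\begin{proof}
(a) Let $v$ span $A_1A_3V$. This line is preserved by $\sig_1$, $\sig_3$ and $\omega$, and conjugation by $\omega$ shows that $\sig_1$ and $\sig_3$ have the same eigenvalue on it. These eigenvalues define $q$ and $t$. By Lemma \ref{L:three}, $\sig_5,\dots,\sig_{n-1}$ fix $v$. Finally $K_4=(\sig_3\sig_4-\sig_4+1)A_3$, so $K_4A_1=0$ gives the remaining relation.

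(b) Put $w_j=x_{1j}-qx_{2j}$ and $v=w_4-w_3$. From Definition \ref{D:LK}, $\sig_1v=\sig_3v=-qv$, and $\sig_kv=v$ for $k\ge5$. Also
$$\sig_4v=v+q(w_5-w_4),\qquad \sig_3\sig_4v=q(w_5-w_4).$$
For $\omega$ we compute in turn
\begin{align*}
\sig_2v&=x_{14}-x_{12}-q^2x_{34}+tqx_{23},\\
\sig_3\sig_2v&=x_{13}-x_{12}-tq^3x_{34}+tq(1-q)x_{23}+tq^2x_{24},\\
\sig_1\sig_3\sig_2v&=-tqx_{12}+tq(1-q)x_{13}+tq^2x_{14}\\
&\qquad+\bigl(q+tq(1-q)^2\bigr)x_{23}+tq^2(1-q)x_{24}-tq^3x_{34},\\
\omega v&=tq^2(x_{14}-x_{13}-qx_{24}+qx_{23})=tq^2v.
\end{align*}
The image of $A_3$ lies in the span of $x_{14}-x_{13}$, $x_{24}-x_{23}$ and the $x_{ij}$ with $i\ge3$. The operator $A_1$ sends these to $-v$, $v$ and $0$ respectively. Hence $A_5A_1A_3=0$.

(c) Suppose that $v$ is a $(q,t)$-vector in an elementary module $W$, with scalar $y$. Applying $(\sig_5-y)(\sig_7-y)$ to $v$ gives $y=1$. Put $v'=\sig_3\sig_4v\ne0$. In any module, the definition of a $(q,t)$-vector and the braid relation give
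\begin{equation}\label{E:plane}
\sig_3v=-qv,\quad \sig_4v=v+v',\quad \sig_3v'=v'+qv,\quad \sig_4v'=-qv'.
\end{equation}
So $v\in A_3W$, and applying $\omega$ gives $v\in A_1W$. But $A_4v=v'\ne0$, contradicting $A_4A_1=0$.
\end{proof}

\begin{T}\label{T:span}
A module generated by a $(q,t)$-vector $v$ has dimension at most $n(n-1)/2$.
\end{T}

\begin{proof}
The group $B_n$ acts transitively on unordered pairs of disjoint arcs. Collapsing $[1,2]$ and $[3,4]$ to points maps the stabilizer of this pair onto $B_{2,n-4}$, with kernel $\langle\sig_1,\sig_3\rangle$. Lifting the usual generators of $B_{2,n-4}$, we see that the stabilizer is generated by
$$\sig_1,\quad\sig_3,\quad\omega,\quad\sig_4\sig_3^2\sig_4,\quad\sig_5,\ \dots,\ \sig_{n-1}.$$
All these preserve $\C v$, since $\sig_4\sig_3^2\sig_4v=qv$ by \eqref{E:plane}. We can therefore attach a line $L(a,b)=L(b,a)$ to each pair of disjoint arcs by the rule $L(h[1,2],h[3,4])=\C hv$ for $h\in B_n$.

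Suppose that arcs $b,c$ meet only in one common endpoint, and that both are disjoint from $a$. Some braid takes $(a,b,c)$ to $([1,2],[3,4],[4,5])$, and $L([1,2],[4,5])=\C v'$. So \eqref{E:plane} gives the first of the following rules. The second follows from it, because the half twist about $c$ or its inverse takes $b$ to $d$.

\begin{itemize}
\item[(i)] $L(a,b)+L(a,c)$ is preserved by the half twists about $b$ and $c$.
\item[(ii)] If $b,c,d$ bound a triangle which contains no further puncture and is disjoint from $a$, then $L(a,d)\subset L(a,b)+L(a,c)$.
\end{itemize}

Let $X$ be the sum of the $n(n-3)/2$ lines attached to pairs of disjoint sides of the polygon. Then $L(a,b)\subset X$ for all disjoint chords $a,b$. To see this, triangulate the part of the polygon cut off by $a$ that does not contain $b$, and use (ii) to replace $a$ by sides. Then do the same for $b$.

For $l\ne j-1,j,j+1$, put
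$$Z_j(l)=L(\out{j-1,j+1},[j,l]).$$
The space $Z_j=X+Z_j(l)$ does not depend on $l$. Indeed, by (ii), each of $Z_j(l)$ and $Z_j(l+1)$ lies in the sum of the other and $L(\out{j-1,j+1},[l,l+1])$. This last line lies in $X$, by the triangle with sides $\out{j-1,j+1}$, $[j-1,j]$, $[j,j+1]$.

Thus $M=\sum_jZ_j$ has dimension at most $n(n-3)/2+n=n(n-1)/2$, and it contains $v$. It remains to prove that $\sig_kM\subset M$ for every $k$.

Let $a,b$ be disjoint sides. If $[k,k+1]$ is adjacent to neither, then $\sig_k$ preserves $L(a,b)$. If it is adjacent to exactly one, then $\sig_kL(a,b)\subset X$ by (i). If it is adjacent to both, then $\sig_kL(a,b)=Z_k(k+2)$. So $\sig_kX\subset M$. To prove $\sig_kZ_j\subset M$, it is now enough to find one $l$ with $\sig_kZ_j(l)\subset M$.

\emph{Case $k\ne j-1,j$.} Choose $l\ne k,k+1$. The side $[k,k+1]$ is disjoint from $[j,l]$, and it meets $\out{j-1,j+1}$ in at most an endpoint. Hence $\sig_kZ_j(l)\subset Z_j(l)+X$ by (i).

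\emph{Case $k=j-1$.} Here $\sig_{j-1}Z_j(j-2)=L([j,j+1],[j-2,j-1])\subset X$.

\emph{Case $k=j$.} As $\theta M=M$, we may take $j=2$. Put
$$U=L(\out{1,5},[2,3])+L(\out{1,5},[3,4]).$$
By (i), $\sig_2U=U$. By (ii) and the first case,
\begin{align*}
U&\subset L(\out{1,4},[2,3])+L(\out{2,5},[3,4])+X\\
&=\sig_3Z_2(4)+\sig_4Z_3(5)+X\subset M.
\end{align*}
Apply (ii) to the triangle with sides $\out{1,3},\out{3,5},\out{1,5}$, and then to the triangle with sides $[2,3],[3,4],[2,4]$. This gives
$$Z_2(4)=L(\out{1,3},[2,4])\subset Z_4(2)+L(\out{1,5},[2,4])\subset Z_4+U.$$
Therefore $\sig_2Z_2(4)\subset\sig_2Z_4+U\subset M$, again by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
By Lemma \ref{L:ind} we may assume that $K_2K_8=0$. By Lemma \ref{L:vec}(a), $V$ contains a $(q,t)$-vector $v$. Take a $(q,t)$-vector in $\lambda_n(q,t)$, and let $W$ be an irreducible quotient of the submodule it generates. Then $W$ is a composition factor of $\lambda_n(q,t)$, and it contains a $(q,t)$-vector $w$. By Lemma \ref{L:vec}(c), Theorem \ref{T:gap} and \eqref{E:15},
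$$\dim(V\oplus W)\ge2f(n)>n(n-1)/2.$$
But $(v,w)$ is a $(q,t)$-vector, so by Theorem \ref{T:span} it generates a proper submodule of $V\oplus W$. This submodule projects onto both irreducible summands. Hence $V\cong W$.

Finally, let $n=14$. The Clifford module of Section 2 has dimension $64$, strictly between $14$ and $91$, so it is not induced from $B_{2,12}$. The identity $A_1A_3A_5=0$ in $\lambda_n(q,t)$ was proved without using $n\ge15$. By \eqref{E:cliff}, the Clifford module is therefore not a twist of a composition factor of any $\lambda_{14}(q,t)$.
\end{proof}

\end{document}
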